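\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathop{\mathbb{P}}\nolimits}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\III}{\mathbb{I}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\MI}{\mathcal{I}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On-line conformal prediction\\with dependent observations}
\author{Claude}
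\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study full conformal predictors when the observations form a time series.
  Known guarantees in this setting split the data, change the method,
  or restrict the underlying learning algorithm.
  We show that for a wide class of processes none of this is needed.
  If the process is stationary and ergodic,
  and no observation is even partly determined by the others,
  then the probability of error tends to the significance level $\epsilon$
  uniformly over all nonconformity measures.
  No mixing condition is imposed,
  and an arbitrarily small jitter extends the result to all stationary processes.
  Under the same assumptions,
  the frequency of error tends to $\epsilon$ for all nonconformity measures
  if and only if the process has no seasonal component.
  For Markov chains the probability of error at step $n$
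  is within $2.5\chi/\sqrt n$ of $\epsilon$,
  where $\chi^2$ is the mean divergence between two rows of the transition kernel;
  this is optimal up to the constant factor.
  Finally, in high-dimensional Gaussian autoregression
  all conformal $p$-values stay nearly independent and uniform
  far beyond the point where the dependence becomes detectable.
  It follows that conformal martingales are not universal
  among exchangeability martingales.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that observations $\zeta_n=(\mathbf{x}_n,y_n)$, $n=1,2,\ldots$,
arrive one at a time,
and that each response $y_n$ has to be predicted
from $\mathbf{x}_n$ and the earlier observations.
Conformal prediction \cite{ALRW} turns any learning algorithm
that ignores the order of its training data
into a strategy for producing prediction regions.
Vovk, Nouretdinov, and Gammerman \cite{VNG} applied it to linear regression
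and stressed two properties that it has
when the observations are IID (independent and identically distributed).
At significance level $\epsilon$ each prediction is wrong with probability $\epsilon$,
and the errors are independent, so that their frequency tends to $\epsilon$.
The algorithm may be misspecified or unstable,
and it may have more parameters than there are observations.

Observations that arrive one at a time are seldom independent.
We ask which of these properties survive for a stationary time series
if we keep the predictor as it is and still allow any algorithm.

There is a good reason to expect that none does.
Let the $y_n$ be IID with a continuous distribution and let $\mathbf{x}_n=y_{n-1}$.
The observations then fit together like dominoes,
and the newest one can be recognized after they have been shuffled.
A conformal predictor that declares it the strangest
errs at every step $n\ge1/\epsilon$.
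Since observations two steps apart are independent here,
fast mixing does not help.

The existing theory accordingly takes one of three routes.
The first is to restrict the algorithm.
Chernozhukov, W\"uthrich, and Zhu \cite{CWZ},
who note that the behaviour of conformal methods without exchangeability
is unknown in general,
assume that the nonconformity scores consistently estimate fixed oracle scores;
consistency is also the basis of \cite{XuXie,DWP}.
The second route is to train and calibrate on different parts of the data.
This is now well understood \cite{Oliveira,ZhengProutiere,BP,ZCW},
and the bounds of Barber and Pananjady \cite{BP}
are sharp for $\beta$-mixing processes.
The third is to change the method:
one can condition on the transition counts of a finite Markov chain \cite{ALRW},
adjust the significance level by feedback \cite{GibbsCandes},
or leave out whole windows of observations \cite{JBPX}.
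The bound of Barber et al.\ \cite{BCRT23} does apply to all conformal predictors.
It is expressed through the effect of swapping two observations
on the distribution of the ordered sequence,
and for a time series this effect does not usually vanish as $n$ grows.

Our main result, Theorem~\ref{thm:stationary},
says that the failure in the domino example
is due to the exact fit between the observations.
Call a process nondegenerate if each observation remains uncertain,
in a sense defined below, when all the others are known.
For a nondegenerate stationary ergodic process,
\emph{every} conformal predictor is asymptotically valid.
The dependence may be strong and may decay arbitrarily slowly, or not at all.
The reason is that the unordered training set and the test observation
are together close in total variation to an exchangeable sample.
Therefore the guarantees of all other methods
that ignore the order of the training data carry over as well.
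The theorem also identifies the only obstacle
to the convergence of the frequency of error, which is seasonality.

Two more specific models allow bounds for finite $n$.
For Markov chains, Theorem~\ref{thm:markov} finds the exact order, $n^{-1/2}$,
of the largest possible deviation from validity.
For Gaussian autoregression with many variables,
Theorem~\ref{thm:gauss} shows that even the independence of errors survives.
This has a consequence for on-line testing.
Vovk \cite{Vovk21} showed that, for binary observations and a finite horizon,
little is lost by testing exchangeability with conformal martingales,
and raised the problem of removing these restrictions.
It is known that a given nonconformity measure can miss some alternatives
\cite{Szabadvary}.
We exhibit alternatives that are missed by all nonconformity measures at once,
although a simple exchangeability martingale grows almost exponentially on them.

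The proofs borrow several ideas.
Swapping an observation with a distant one
goes back to the zero-one law of Hewitt and Savage \cite{HS}
and is used for dependent variables in Georgii's work \cite{Georgii}.
That one noisy record can hide in a shuffled collection of others
is the principle of privacy amplification by shuffling \cite{FMT}.
Rearranging segments of a time series appears in \cite{CWZ,BP}.
Lemma~\ref{lem:gauss} is in the spirit of lower bounds
for inference under communication constraints \cite{Shamir,HLPS}.

Section~\ref{sec:protocol} gives the definitions.
Sections~\ref{sec:stationary}--\ref{sec:gauss} treat the stationary, Markov,
and Gaussian autoregressive models,
and Section~\ref{sec:conclusion} lists what remains open.
The three theorems are proved in Appendix~A.

\section{Conformal prediction in the on-line protocol}
\label{sec:protocol}

The observations take values in a standard Borel space $Z$;
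in regression, $Z=\R^K\times\R$.
A \emph{bag} is a finite multiset,
and we write $+$ and $-$ for adding and removing elements.
For a finite set $V$ of integers, $B_V$ is the bag of the $\zeta_i$, $i\in V$.
Intervals $[i,j]$ of indices consist of integers, and $B_n:=B_{[1,n]}$.
We write $d(X,X')$ for the total variation distance
$\sup_E\lvert\Prob(X\in E)-\Prob(X'\in E)\rvert$
between the distributions of $X$ and $X'$,
and $\KL$ for the Kullback--Leibler divergence.
Logarithms are natural.

\subsection*{Conformal predictors}

A \emph{nonconformity measure} $A$ is a sequence of measurable real functions $A_n(b,z)$,
where $b$ is a bag of size $n-1$ and $z\in Z$.
At step $n$ it gives the scores $\alpha_i:=A_n(B_n-\zeta_i,\zeta_i)$, $i=1,\ldots,n$,
and the $p$-value
\begin{equation}\label{eq:p}
  p_n
  :=
  \frac{\lvert\{i:\alpha_i>\alpha_n\}\rvert+\tau_n\lvert\{i:\alpha_i=\alpha_n\}\rvert}{n}.
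\end{equation}
The $\tau_n$ are uniform on $[0,1]$
and independent of each other and of the observations.

\begin{definition}
  The \emph{conformal predictor} determined by $A$ outputs,
  at step $n$ and significance level $\epsilon\in(0,1)$,
  the set $\Gamma_n^{\epsilon}$ of all $y$
  for which $\zeta_n=(\mathbf{x}_n,y)$ would give $p_n>\epsilon$.
  Its errors are $\err_n^{\epsilon}:=\III_{p_n\le\epsilon}$,
  and $\Err_n^{\epsilon}:=\sum_{i\le n}\err_i^{\epsilon}$.
\end{definition}

These are the smoothed conformal predictors of \cite{VNG} for the IID model,
nowadays also called full conformal predictors.
Putting $\tau_n:=1$, or passing to the convex hull of $\Gamma_n^{\epsilon}$,
can only remove errors,
and so our upper bounds on errors apply to these variants too.
For IID observations the $p_n$ are independent and uniform
(\cite{VNG}, Theorem~1).

Fix $\epsilon$, and let $F_n(b,z)$ be the probability, over $\tau_n$ only,
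of an error when $B_{n-1}=b$ and $\zeta_n=z$.
It follows from (\ref{eq:p}) that
\begin{equation}\label{eq:mean}
  \frac1n\sum_{i=1}^n F_n(b-z_i,z_i)=\epsilon
  \quad\text{for every bag }b=\lbag z_1,\ldots,z_n\rbag.
\end{equation}

\subsection*{Distance from exchangeability}

\begin{definition}
  Let $I$ be uniform on $[1,n]$ and independent of the observations.
  The \emph{exchangeability defect} at step $n$ is
  \[
    \Delta_n:=d\bigl((B_{n-1},\zeta_n),(B_n-\zeta_I,\zeta_I)\bigr)
    =d\bigl((B_n,\zeta_n),(B_n,\zeta_I)\bigr).
  \]
\end{definition}

The pair $(B_n-\zeta_I,\zeta_I)$ consists of the training bag and the test observation
of a randomly permuted, and hence exchangeable, sequence.
Consider any method that ignores the order of the training data.
A bound on its expected loss (with values in $[0,1]$)
that holds under exchangeability
therefore holds for the original sequence up to $\Delta_n$.
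For example, the jackknife+ \cite{BCRT21}
errs with probability at most $2\epsilon+\Delta_n$,
and leave-one-out cross-validation on $\zeta_1,\ldots,\zeta_n$
estimates the expected loss at step $n$ with bias at most $\Delta_n$.
For conformal predictors there is a converse.

\begin{proposition}\label{prop:defect}
  Every conformal predictor satisfies
  $\lvert\Prob(\err_n^{\epsilon}=1)-\epsilon\rvert\le\Delta_n$.
  Some conformal predictor satisfies
  $\Prob(\err_n^{\epsilon}=1)-\epsilon\ge\min(\epsilon,1-\epsilon)\Delta_n$.
\end{proposition}

\begin{proof}
  The first claim follows from (\ref{eq:mean}).
  For the second, list $B_n$ as $v_1,\ldots,v_n$
  and let $w_j$ be $\Prob(\zeta_n=v_j\mid B_n)$
  divided by the multiplicity of $v_j$.
  Then $\Delta_n=\E\sum_j(w_j-1/n)^+$.
  Give $v_j$ the score $w_j$.
  The function $x\mapsto\Prob(p_n\le x\mid B_n)-x$ is concave on $[0,1]$,
  vanishes at both ends, and has maximum $\sum_j(w_j-1/n)^+$.
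  Its value at $\epsilon$ is thus at least $\min(\epsilon,1-\epsilon)$ times this maximum.
\end{proof}

\section{The stationary model}
\label{sec:stationary}

Let $(\zeta_i)_{i\in\Z}$ be a strictly stationary process,
of which we observe $\zeta_1,\zeta_2,\ldots$,
and let $P$ be the distribution of $\zeta_0$.

\begin{definition}\label{def:nondegenerate}
  The process is \emph{nondegenerate} if:
  \begin{itemize}
  \item[(N1)]
    the conditional distribution of $\zeta_0$ given $(\zeta_i)_{i\ne0}$
    is almost surely absolutely continuous with respect to $P$;
  \item[(N2)]
    there is no set $E$ with $0<P(E)<1$ for which $\III_E(\zeta_0)$
    is almost surely a function of $(\zeta_i)_{i\ne0}$.
  \end{itemize}
\end{definition}

Both conditions hold when the conditional distribution in (N1) is equivalent to $P$.
This is the case for:
\begin{itemize}
\item
  Markov chains of any order with a positive transition density;
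\item
  Gaussian processes whose spectral density has an integrable inverse
  (Kolmogorov's criterion for a nonsingular interpolation error; see \cite{Rozanov}),
  such as invertible ARMA processes and fractional noise with long memory;
\item
  any stationary signal plus independent IID noise with a positive density;
\item
  regression models $y_n=f(\mathbf{x}_n)+\xi_n$
  in which $(\mathbf{x}_n)$ and $(\xi_n)$ are independent of each other
  and each is of one of these kinds.
\end{itemize}

\begin{definition}
  An ergodic process has \emph{no seasonal component} if
  \[
    \frac1N\sum_{t=1}^N\bigl\lvert\cov(f(\zeta_0),f(\zeta_t))\bigr\rvert\to0
  \]
  for every bounded measurable $f:Z\to\R$.
\end{definition}

By Wiener's theorem, this means that none of the series $f(\zeta_t)$,
once centred, has an atom in its spectrum.
Weak mixing is sufficient.

\begin{theorem}\label{thm:stationary}
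  Let the process be stationary, ergodic, and nondegenerate.
  \begin{itemize}
  \item[(a)]
    We have $\Delta_n\to0$. Consequently,
    \[
      \sup_{A}\sup_{\epsilon}\,
      \bigl\lvert\Prob(\err_n^{\epsilon}=1)-\epsilon\bigr\rvert\to0,
    \]
    where $A$ ranges over all nonconformity measures.
  \item[(b)]
    Let $\epsilon\in(0,1)$.
    The frequency of error $\Err_n^{\epsilon}/n$ tends to $\epsilon$ in probability
    for every nonconformity measure
    if and only if the process has no seasonal component.
  \end{itemize}
\end{theorem}

The supremum in (a) includes nonconformity measures
designed by an adversary who knows the process.
The main step of the proof shows that a large bag hides each of its elements:
any one of them can be replaced by an independent draw from $P$
without a noticeable change in distribution.
So the bag hardly changes when the window of observation is shifted,
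whereas the test observation moves with the window
and is averaged out by the ergodic theorem.

\begin{remark}\label{rem:examples}
  Neither half of Definition~\ref{def:nondegenerate} can be omitted.
  In the domino example take the $y_n$ to be fair bits; then (N1) holds.
  The bag $B_n$ determines $y_n-y_0$.
  With probability $1/4$ this equals $1$, which forces $y_n=1$,
  although only about half of the responses are $1$.
  So $\liminf\Delta_n\ge1/8$.
  Next let $\zeta_{n+1}$ be equal to $\zeta_n$ with probability $1/2$,
  and a new uniform point of $[0,1]$ otherwise; then (N2) holds.
  The probability of occurring exactly once in $B_n$
  is $1/2$ for $\zeta_n$ and tends to $1/4$ for $\zeta_I$.

  Nor is it enough to condition on the past only.
  For $\zeta_n=\xi_n-\xi_{n-1}$ with IID Gaussian $\xi_n$,
  the sum of the elements of $B_n$ has correlation $1/2$ with $\zeta_n$
  and is independent of each of $\zeta_2,\ldots,\zeta_{n-1}$.
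\end{remark}

\subsection*{Arbitrary stationary processes}

Lagged responses among the explanatory variables make a process degenerate,
but the statistician can restore nondegeneracy.
Let $Z=\R^K\times\R$, fix $\sigma>0$,
and add independent $N(0,\sigma^2)$ noise to every coordinate of every observation,
treating the copies of a lagged value separately.
The \emph{jittered conformal predictor} computes the conformal region from the noisy data
and shifts it back by the noise term destined for $y_n$,
which is generated in advance.
It errs on $y_n$ exactly when the conformal predictor errs on the noisy response.

\begin{corollary}\label{cor:jitter}
  For every stationary process in $\R^K\times\R$ and every $\sigma>0$,
  the probability of error of the jittered conformal predictor tends to $\epsilon$,
  uniformly over all nonconformity measures.
  If the process is ergodic and has no seasonal component,
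  the frequency of error tends to $\epsilon$ in probability.
\end{corollary}

\begin{proof}
  If the process is ergodic, the noisy process is ergodic and nondegenerate.
  In general, the defect $\Delta_n$ of the noisy process is at most
  the average of the defects obtained from the ergodic components,
  and this tends to $0$ by bounded convergence.
  For the last claim, the autocovariances of $f$ for the noisy process
  coincide at nonzero lags with those of a smoothed version of $f$
  for the original one.
\end{proof}

\section{The Markov model}
\label{sec:markov}

Now let $(\zeta_n)$ be a stationary Markov chain
with a positive transition density $L(a,z)$
with respect to its stationary distribution $P$.
We measure the strength of the dependence by
\begin{equation}\label{eq:chi}
  \chi^2
  :=
  \iiint\left(\frac{L(a,z)}{L(b,z)}-1\right)^2L(b,z)\,P(dz)P(da)P(db).
\end{equation}
This is the mean $\chi^2$ divergence between the distributions of the next observation
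started from two independent points.
It vanishes exactly in the IID case.

\begin{theorem}\label{thm:markov}
  For every such chain and every $n$,
  \[
    \Delta_n\le\frac{5\chi}{2\sqrt n}.
  \]
  For every $\chi\in(0,\infty)$ there is a two-state chain with this value of $\chi$
  for which $\liminf_n\sqrt n\,\Delta_n\ge\chi/5$.
\end{theorem}

By Proposition~\ref{prop:defect}, the largest possible excess probability of error
at a fixed level $\epsilon$ is of the exact order $\chi/\sqrt n$.
For a score fixed in advance the excess is $O(n^{-1}\log n)$
on any geometrically mixing chain \cite{BP}.
So training and calibrating on the same dependent data does have a price,
which in the worst case is of the order of the sampling error of a frequency.

The defect cannot increase when a fixed Markov kernel
is applied to each observation independently.
The upper bound therefore holds for hidden Markov models,
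with $\chi$ computed from the hidden chain.
In regression with Markov switching between regimes, for example,
it depends neither on the number of explanatory variables
nor on the distributions within the regimes.

\begin{remark}\label{rem:moments}
  If $\chi=\infty$, let $\mu_q$ be the integral (\ref{eq:chi})
  with the square replaced by the $q$th power of the absolute value, $1<q<2$.
  The same proof gives $\Delta_n\le3(2\mu_q)^{1/q}n^{1/q-1}$.
\end{remark}

\section{The Gaussian autoregressive model}
\label{sec:gauss}

One of the aims of \cite{VNG} was prediction
with fewer observations than variables.
To see the effect of dependence in that situation,
let $K$ now count all the variables, including the response,
and consider the stationary process in $Z=\R^K$ given by
\begin{equation}\label{eq:AR}
  \zeta_{n+1}=\rho\zeta_n+\xi_{n+1},
  \qquad0<\rho\le1/3,
\end{equation}
where the $\xi_n$ are independent standard Gaussian vectors.
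The natural parameter is $c:=\rho^2K$.
The divergence of the first $n$ observations from an IID sample is
\begin{equation}\label{eq:full}
  \KL\bigl(\law(\zeta_1,\ldots,\zeta_n)\,\|\,P^n\bigr)
  =
  -\frac{(n-1)K}{2}\log(1-\rho^2)
  \le
  \rho^2nK,
\end{equation}
and it is of this order for $n\ge2$.
The next theorem shows that for conformal $p$-values
the product $nK$ is replaced, up to logarithms, by the sum $n+K$.

\begin{theorem}\label{thm:gauss}
  There are absolute constants $c_0,C>0$ with the following property.
  If $n\ge3$ and $\rho^2K\log n\le c_0$, then for every nonconformity measure
  \[
    \KL\bigl(\law(p_1,\ldots,p_n)\,\|\,U^n\bigr)
    \le
    C\rho^2\bigl(n\log n+K\log^2n\bigr),
  \]
  where $U$ is the uniform distribution on $[0,1]$.
\end{theorem}

When the right-hand side is small,
Pinsker's inequality shows that the whole sequence of errors
is close in total variation to a Bernoulli sequence.
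In the terminology of \cite{VNG},
every conformal predictor is then nearly strongly valid.

\begin{table}[bt]
\caption{Regimes of the model (\ref{eq:AR}) as $n\to\infty$,
  with $K$ and $\rho$ allowed to depend on $n$.}
\label{tab:regimes}
\centering
\begin{tabular}{ll}
\hline
Range of $c=\rho^2K$ & What holds in the limit\\
\hline
$o(1/n)$ & the observations are IID\\
$o\bigl(\min(1/\log^2n,\,K/(n\log n))\bigr)$ & the $p$-values are IID uniform for all $A$\\
at most $(\log n)/6$ & $\Prob(\err_n^{\epsilon}=1)=\epsilon$ for all $A$\\
at least a large multiple of $\log n$ & $\Prob(\err_n^{\epsilon}=1)=1$ for some $A$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:regimes} summarizes the model.
Its first two lines are (\ref{eq:full}) and Theorem~\ref{thm:gauss}.
The third follows from Theorem~\ref{thm:markov}, because
$1+\chi^2=(1-4\rho^2/(1-\rho^2))^{-K/2}\le e^{4.5c}$.
For the last line, Bernstein's inequality shows that,
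with probability tending to one,
all the products $\zeta_i\cdot\zeta_j$ are within $O(\sqrt{K\log n})$
of $K\rho^{\lvert i-j\rvert}/(1-\rho^2)$.
Neighbours in time can then be recognized in the bag,
and declaring the two ends of the resulting path strangest gives $p_n\le2/n$.

\subsection*{Conformal martingales}

An \emph{exchangeability martingale} is a nonnegative process $S_k$, with $S_0=1$,
that is computed from the first $k$ observations (and possibly random numbers)
and is a martingale in its own filtration under every exchangeable distribution.
It is a \emph{conformal martingale} \cite{Vovk21} if $S_k=G_k(p_1,\ldots,p_k)$,
where the $p_k$ are given by (\ref{eq:p})
and $(G_k)$ is a martingale under $U^{\infty}$.
Large values of $S_k$ are evidence against exchangeability,
since under that hypothesis $\Prob(\sup_kS_k\ge a)\le1/a$ by Ville's inequality.

\begin{corollary}\label{cor:martingales}
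  In the model (\ref{eq:AR}) let $K=n$, $\rho^2=1/(n\log^3n)$, and $n\to\infty$.
  Uniformly over all conformal martingales and all $a>1$,
  \[
    \Prob\Bigl(\max_{k\le n}S_k\ge a\Bigr)\le\frac1a+o(1).
  \]
  On the other hand, there are exchangeability martingales satisfying
  $S_n\ge\exp(n/(2000\log^3n))$ with probability tending to one.
\end{corollary}

\begin{proof}
  The bound of Theorem~\ref{thm:gauss} is $O(1/\log n)$,
  and the first claim follows from the inequalities of Pinsker and Ville.
  For the second we use the pairwise betting of Saha and Ramdas \cite{SahaRamdas}.
  Put $\mu:=\sqrt c/8$,
  \[
    b_j:=\sign\bigl(\zeta_{2j-1}\cdot(\zeta_{2j}-\zeta_{2j+1})\bigr),
    \qquad
    S_k:=\prod_{j\ge1:\,2j+1\le k}(1+\mu b_j/2).
  \]
  Under exchangeability $b_j$ has mean zero given $\zeta_1,\ldots,\zeta_{2j-1}$,
  so $S$ is an exchangeability martingale.
  Under (\ref{eq:AR}) this conditional mean is
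  \[
    2\Phi\left(\frac{\rho(1-\rho)\lvert\zeta_{2j-1}\rvert}{\sqrt{1+(1-\rho)^2}}\right)-1,
  \]
  with $\Phi$ the standard Gaussian distribution function.
  For large $n$ it exceeds $\mu$ whenever $\lvert\zeta_{2j-1}\rvert\ge\sqrt K/2$,
  which holds for all $j\le N:=\lfloor(n-1)/2\rfloor$ with probability tending to one.
  Since $N\mu^2\to\infty$, Chebyshev's inequality gives
  $\sum_{j\le N}b_j\ge3N\mu/4$ with probability tending to one.
  Then $\log(1+x)\ge x-x^2$, valid for $\lvert x\rvert\le1/2$,
  yields $\log S_n\ge N\mu^2/8=N/(512\log^3n)$.
\end{proof}

The data in Corollary~\ref{cor:martingales} are thus at total variation distance $1-o(1)$
from every exchangeable distribution,
and yet no conformal predictor shows this in its record of $p$-values.

\section{Conclusion}
\label{sec:conclusion}

For methods that ignore the order of the training data,
a nondegenerate stationary ergodic process
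is asymptotically as good as an exchangeable one.
Conformal predictors therefore keep their validity on such time series
without any assumption about the learning algorithm.
The same insensitivity to order limits their power as tests of exchangeability.

Several questions remain.
Nondegeneracy is sufficient for $\Delta_n\to0$,
but we do not have a necessary and sufficient condition.
Theorem~\ref{thm:stationary} and Corollary~\ref{cor:jitter} come without a rate,
and with a small jitter in many dimensions the convergence may be very slow.
We have proved convergence of the frequency of error in probability only,
and we do not know when it holds almost surely for all nonconformity measures.

\appendix
\section*{Appendix~A: Proofs of the theorems}

We repeatedly use the facts that $d$ and $\KL$ are convex
and do not increase when the same map, possibly randomized,
is applied to both arguments.

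\subsection*{Proof of Theorem~\ref{thm:stationary}}

A \emph{fresh point} is a random element with distribution $P$
that is independent of everything else.
We denote fresh points by $u,u_0,u_1,\ldots$
and a bag of $r$ further fresh points by $U_r$.
For $V\subseteq\Z$ put $\zeta_{-V}:=(\zeta_i)_{i\notin V}$.
By (N1), the conditional distribution of $\zeta_0$ given $\zeta_{-\{0\}}$
has a jointly measurable density $k_0(z)$ with respect to $P$.
Let $k_i(z)$ be its shift to position $i$.
Notice that $\E k_i(z)=1$ for $P$-almost all $z$.

\begin{lemma}\label{lem:hide}
  There are numbers $\eta_N\to0$ with the following property.
  If $V_0\subseteq V$ are finite subsets of $\Z$,
  $V_0$ contains $N$ consecutive integers, and $r=\lvert V\setminus V_0\rvert$, then
  \[
    d\bigl((\zeta_{-V},B_V),(\zeta_{-V},B_{V_0}+U_r)\bigr)\le r\eta_N.
  \]
\end{lemma}

\begin{proof}
  For bounded measurable $f$ define $Tf(z):=\E(f(\zeta_0)k_0(z))$.
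  The functions $f-Tf$ lie in the space $L_0^1$ of integrable functions
  with $P$-mean zero.
  We claim that they are dense there.
  Suppose a bounded $g$ satisfies $\int g\,(f-Tf)\,dP=0$ for all $f$.
  Taking $f=g$ gives
  \[
    \E g(\zeta_0)^2
    =
    \E\Bigl(g(\zeta_0)\int gk_0\,dP\Bigr)
    =
    \E\Bigl(\E\bigl(g(\zeta_0)\mid\zeta_{-\{0\}}\bigr)^2\Bigr).
  \]
  So $g(\zeta_0)$ is almost surely a function of $\zeta_{-\{0\}}$,
  and by (N2) $g$ is constant.
  The claim follows from the Hahn--Banach theorem.

  Fix $\eta>0$.
  The random function $k_0-1$ is an integrable random element
  of the separable space $L_0^1$, and it is determined by $\zeta_{-\{0\}}$.
  Hence there are an integer $h$, bounded functions $f_1,\ldots,f_q$,
  and events $\Omega_1,\ldots,\Omega_q$ determined by the $\zeta_i$
  with $0<\lvert i\rvert\le h$, such that
  \begin{equation}\label{eq:simple}
    \E\Bigl\lvert k_0(u)-1-\sum_{l=1}^q\III_{\Omega_l}(f_l-Tf_l)(u)\Bigr\rvert\le\eta.
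  \end{equation}

  By induction on $r$ it suffices to treat the case $V\setminus V_0=\{j\}$.
  Let $G$ be measurable with $\lvert G\rvert\le1$,
  and put $X:=G(\zeta_{-V},B_{V_0}+u)$. Then
  \[
    \E G(\zeta_{-V},B_V)-\E X=\E\bigl(X(k_j(u)-1)\bigr).
  \]
  By (\ref{eq:simple}) shifted to $j$, this is within $\eta$
  of a sum of $q$ terms of the form $\E(X'(f-Tf)(u))$.
  Here $f$ is one of the $f_l$,
  and $X'$ is $X$ times the indicator of the shifted $\Omega_l$.

  For $N>h$ the set $V_0$ contains an interval $W$ of $N-h$ integers,
  all at distance more than $h$ from $j$.
  Let $i\in W$.
  The variable $X'$ is unchanged when $\zeta_i$ and $u$ are swapped,
  as they enter it only through the bag.
  Conditioning on $\zeta_{-\{i\}}$,
  and writing $X'(a,b)$ for its value at $\zeta_i=a$, $u=b$, we obtain
  \begin{multline*}
    \E\bigl(X'(f(u)-f(\zeta_i))k_i(u)\bigr)\\
    =
    \E\iint X'(a,b)(f(b)-f(a))k_i(a)k_i(b)\,P(da)P(db)
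    =0,
  \end{multline*}
  since the integrand is antisymmetric.
  Averaging over $i\in W$ gives
  \[
    \bigl\lvert\E(X'(f-Tf)(u))\bigr\rvert
    \le
    \E\Bigl\lvert
      \frac1{N-h}\sum_{i\in W}(f(u)-f(\zeta_i))k_i(u)-(f-Tf)(u)
    \Bigr\rvert.
  \]
  The right-hand side depends only on $f$ and $N-h$.
  For almost every fixed value of $u$,
  the summands form a stationary ergodic sequence with mean $(f-Tf)(u)$
  and mean absolute value at most $2\sup\lvert f\rvert$.
  By the ergodic theorem in $L^1$ and bounded convergence,
  the right-hand side tends to $0$.
  So, for all sufficiently large $N$,
  $\lvert\E G(\zeta_{-V},B_V)-\E X\rvert\le2\eta$
  uniformly in $G$, $V_0$, and $j$.
\end{proof}

Let $W:=[1,m]$, and let $s$ be uniform on $W$ and independent of everything else.
For $t\ge m$ put $W':=W\cup(W+t)$ and
\begin{align*}
  \theta_m&:=d\bigl((\zeta_{-W},\zeta_s),(\zeta_{-W},u)\bigr),\\
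  \theta_{m,t}&:=d\bigl((\zeta_{-W'},\zeta_s,\zeta_{s+t}),(\zeta_{-W'},u_0,u_1)\bigr).
\end{align*}
By stationarity, any other interval $W$ of length $m$ gives the same numbers.

\begin{lemma}\label{lem:average}
  We have $\theta_m\to0$.
  If the process has no seasonal component, then also
  $\lim_{m}\limsup_{N}N^{-1}\sum_{t=m}^N\theta_{m,t}=0$.
\end{lemma}

\begin{proof}
  Fix $\eta>0$.
  By martingale convergence there is a finite partition of $Z$
  such that $k_0$ is within $\eta$, in $L^1(\Prob\times P)$,
  of the function obtained by averaging it over each cell.
  Thus redrawing one $\zeta_i$ from $P$ conditioned on the cell of $\zeta_i$
  changes the distribution of the whole process by at most $\eta$.
  Redrawing two observations changes it by at most $2\eta$.
  Given the process, the redrawn $\zeta_s$ falls into a cell $E$
  with probability $m^{-1}\sum_{i\in W}\III_E(\zeta_i)$
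  and follows $P$ within that cell; similarly for the pair.
  Summing over cells $E,E'$, we get
  \begin{align*}
    \theta_m
    &\le
    \eta+\sum_E\E\Bigl\lvert\frac1m\sum_{i\in W}\III_E(\zeta_i)-P(E)\Bigr\rvert,\\
    \theta_{m,t}
    &\le
    2\eta+\sum_{E,E'}\E\Bigl\lvert
      \frac1m\sum_{i\in W}\III_E(\zeta_i)\III_{E'}(\zeta_{i+t})-P(E)P(E')
    \Bigr\rvert.
  \end{align*}
  The ergodic theorem proves the first claim.
  It also reduces the second to a bound for
  $Y_t:=m^{-1}\sum_{i\in W}\III_E(\zeta_i)g(\zeta_{i+t})$,
  where $g:=\III_{E'}-P(E')$.
  By ergodicity, the Ces\`aro limit of $\E Y_t^2$ as $t\to\infty$ is
  \[
    \frac1{m^2}\sum_{i,i'\in W}
    \Prob(\zeta_i\in E,\zeta_{i'}\in E)\cov(g(\zeta_i),g(\zeta_{i'})).
  \]
  If there is no seasonal component, this tends to $0$ as $m\to\infty$.
  The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:fresh}
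  As $n\to\infty$,
  \begin{align}
    d\bigl((B_{n-1},\zeta_n),(B_{n-1},u)\bigr)&\to0,\label{eq:last}\\
    d\bigl((B_n-\zeta_I,\zeta_I),(B_{n-1},u)\bigr)&\to0.\label{eq:random}
  \end{align}
\end{lemma}

\begin{proof}
  Fix $m$ and put $D:=B_{[m,n-1]}+U_{m-1}$.
  For each $s\in[0,m-1]$, the pair $(B_{n-1},\zeta_n)$
  has the same distribution as $(B_{[s+1,n+s-1]},\zeta_{n+s})$.
  By Lemma~\ref{lem:hide}, the latter is within $m\eta_{n-m}$ of $(D,\zeta_{n+s})$.
  The bag $D$ does not involve the observations indexed by $[n,n+m-1]$,
  so the average over $s$ of the distributions of $(D,\zeta_{n+s})$
  is within $\theta_m$ of the distribution of $(D,u)$.
  By Lemma~\ref{lem:hide} again, $(D,u)$ is within $m\eta_{n-m}$ of $(B_{n-1},u)$.
  Letting $n\to\infty$ and then $m\to\infty$ proves (\ref{eq:last}).

  For (\ref{eq:random}), cover all but at most $m$ points of $[1,n]$
  by disjoint intervals $W\subseteq[1,n-1]$ of length $m$.
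  Each set $[1,n-1]\setminus W$ contains
  $N:=\lfloor(n-1-m)/2\rfloor$ consecutive integers.
  Put $D_W:=B_{[1,n-1]\setminus W}+U_m$.
  For $i\in W$, the pair $(B_n-\zeta_i,\zeta_i)$
  is within $m\eta_N$ of $(D_W,\zeta_i)$.
  Averaged over $i\in W$, the latter is within $\theta_m$ of $(D_W,u)$,
  which is within $m\eta_N$ of $(B_{n-1},u)$.
  So the distance in (\ref{eq:random}) is at most $m/n+2m\eta_N+\theta_m$.
\end{proof}

Part (a) follows from Lemma~\ref{lem:fresh} and Proposition~\ref{prop:defect}.

\paragraph{Sufficiency in part (b).}
Fix a nonconformity measure and put $e_n:=F_n(B_{n-1},\zeta_n)-\epsilon$.
Since the $\tau_n$ are independent,
$\E((\err_n^{\epsilon}-\epsilon)(\err_{n+t}^{\epsilon}-\epsilon))=\E(e_ne_{n+t})$
for $t\ge1$.
Let $\gamma_t:=\limsup_n\lvert\E(e_ne_{n+t})\rvert$, and fix $m<t$.

The product $e_ne_{n+t}$ is a function, bounded by $1$ in absolute value, of
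\begin{equation}\label{eq:quadruple}
  \bigl(B_{[1,n-1]},\,B_{[n+1,n+t-1]},\,\zeta_n,\,\zeta_{n+t}\bigr).
\end{equation}
Put
\[
  D_1:=B_{[m,n-1]}+U_{m-1},
  \qquad
  D_2:=B_{[n+m,n+t-1]}+u_2+\cdots+u_m.
\]
Shift (\ref{eq:quadruple}) by $s\in[0,m-1]$,
apply Lemma~\ref{lem:hide} to each of the two bags in turn,
and average over $s$.
As in the proof of (\ref{eq:last}),
this shows that (\ref{eq:quadruple}) is within
$m\eta_{n-m}+m\eta_{t-m}+\theta_{m,t}$ of $(D_1,D_2,u_0,u_1)$.
For this quadruple the product becomes
\[
  \bigl(F_n(D_1,u_0)-\epsilon\bigr)\bigl(F_{n+t}(B^*-u_1,u_1)-\epsilon\bigr),
\]
where $B^*:=D'+u_1+\cdots+u_m$ and $D':=D_1+u_0+B_{[n+m,n+t-1]}$.
By the symmetry between $u_1,\ldots,u_m$,
its expectation is unchanged if the second factor is replaced by
\[
  \Psi:=\frac1m\sum_{l=1}^mF_{n+t}(B^*-u_l,u_l)-\epsilon.
\]
The expectation is therefore at most $\E\lvert\Psi\rvert$ in absolute value.

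By Lemma~\ref{lem:hide}, $D'$ is within $m\eta_{n-m}$ of $B_{[m,n+t-1]}$,
which is distributed as $B_{n+t-m}$.
Applying (\ref{eq:random}) $m$ times, we see that,
up to a total variation error that vanishes as $n\to\infty$,
$B^*$ is distributed as $B_{n+t}$
and $u_1,\ldots,u_m$ are drawn from it without replacement.
For such draws, (\ref{eq:mean}) shows that $\Psi$
has mean zero and variance at most $1/m$.
Hence
\[
  \gamma_t\le2m\eta_{t-m}+2\theta_{m,t}+m^{-1/2}.
\]
Averaging over $t$, letting $m\to\infty$, and using Lemma~\ref{lem:average},
we obtain $h^{-1}\sum_{t\le h}\gamma_t\to0$. So
\[
  \limsup_{n\to\infty}
  \E\Bigl(\frac1h\sum_{t=1}^h(\err_{n+t}^{\epsilon}-\epsilon)\Bigr)^2
  \le
  \frac1h+\frac2h\sum_{t=1}^{h}\gamma_t
  \to0
  \quad(h\to\infty).
\]
Splitting $[1,n]$ into blocks of length $h$ now gives
$\Err_n^{\epsilon}/n\to\epsilon$ in $L^2$.

\paragraph{Necessity in part (b).}
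Take a set $E$ with $\pi:=P(E)\in(0,1)$ and a sequence $a_n\in\{0,1\}$,
and let $A_n(b,z):=a_n\III_E(z)$.
If $a_n=0$, then $e_n=0$.
The fraction of the elements of $B_n$ that lie in $E$ tends to $\pi$ almost surely.
So, along the $n$ with $a_n=1$, the value $F_n(B_{n-1},\zeta_n)$
is $\min(1,\epsilon/\pi)+o(1)$ if $\zeta_n\in E$
and $(\epsilon-\pi)^+/(1-\pi)+o(1)$ otherwise.
In all cases
\[
  e_n=\kappa a_n(\III_E(\zeta_n)-\pi)+o(1)
  \quad\text{a.s.},
\]
where $\kappa>0$ is the difference of the two constants.
Given the process, the variables $\err_n^{\epsilon}-\epsilon-e_n$
are independent, bounded, and centred.
Thus the convergence of the frequency of error implies
\[
  \frac1N\sum_{n=1}^Na_n\Bigl(f(\zeta_n)-\int f\,dP\Bigr)\to0
  \quad\text{in }L^2
\]
for $f=\III_E$.
By linearity and uniform approximation,
this extends to all bounded $f$ and all bounded complex sequences $(a_n)$.
For $a_n=e^{-\mathrm{i}n\omega}$ the squared norm tends to the mass at $\omega$
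of the spectral measure of the centred series $f(\zeta_n)$.
So that measure has no atoms, and the process has no seasonal component.
\qed

\subsection*{Proof of Theorem~\ref{thm:markov}}

\paragraph{Upper bound.}
Let $G$ be measurable with values in $[0,1]$, and put $G_i:=G(B_n,\zeta_i)$.
We have to compare $\E G_n$ with $n^{-1}\sum_i\E G_i$.
If $X_1,\ldots,X_m$ are martingale differences with variances at most $\chi^2$, then
\begin{equation}\label{eq:md}
  \Bigl\lvert\E\Bigl(G_i\,\frac1m\sum_{j=1}^mX_j\Bigr)\Bigr\rvert
  \le
  \frac12\E\Bigl\lvert\frac1m\sum_{j=1}^mX_j\Bigr\rvert
  \le
  \frac{\chi}{2\sqrt m}.
\end{equation}

Put $c_j:=1/L(\zeta_j,\zeta_{j+1})$ for $0<j<n$, and $c_0:=c_n:=1$.
The observations have density $\prod_jL(z_j,z_{j+1})$ with respect to $P^n$.
Weighting the probability measure by $c_j$ therefore cuts the chain after position $j$
into two independent stationary chains.
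The $c_j-1$ are martingale differences.
Their variances are at most $\chi^2$,
by Jensen's inequality in (\ref{eq:chi}) and the identity $\int L(a,z)P(da)=1$.

Exchanging the two pieces does not change the bag,
and it moves the last observation to position $n-j$.
So $\E(G_nc_j)=\E(G_{n-j}c_{n-j})$ for $0\le j<n$.
Averaging over $j$ and using (\ref{eq:md}), we obtain
\begin{equation}\label{eq:onecut}
  \Bigl\lvert\E G_n-\frac1n\sum_{i=1}^n\E(G_ic_i)\Bigr\rvert\le\frac{\chi}{2\sqrt n}.
\end{equation}

To remove the weight $c_i$ we make a second cut.
Let $i<j<n$ and $j':=n+i-j$.
The weight $c_ic_j$ produces three independent chains,
of lengths $i$, $j-i$, and $n-j$.
Exchanging the last two gives
\begin{equation}\label{eq:twocuts}
  \E(G_ic_j)
  =
  \E\bigl(G_ic_ic_jL(\zeta_i,\zeta_{i+1})\bigr)
  =
  \E\bigl(G_ic_ic_{j'}L(\zeta_i,\zeta_{j'+1})\bigr).
\end{equation}
Under the probability measure weighted by $c_i$,
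the observation $\zeta_i$ is independent of the chain $\zeta_{i+1},\ldots,\zeta_n$.
Under that measure the variables
\[
  c_{j'}L(\zeta_i,\zeta_{j'+1})-1
  =
  \frac{L(\zeta_i,\zeta_{j'+1})}{L(\zeta_{j'},\zeta_{j'+1})}-1,
  \qquad i<j'<n,
\]
are thus martingale differences with variance $\chi^2$.
Average (\ref{eq:twocuts}) over $j$ and apply (\ref{eq:md}) to both sides.
The result is
\[
  \lvert\E G_i-\E(G_ic_i)\rvert\le\frac{\chi}{\sqrt{n-i-1}},
  \qquad i\le n-2.
\]
For $i=n-1$ the difference is at most $\chi/2$, and for $i=n$ it is zero.
The sum of these bounds over $i$ is at most $2\chi\sqrt n$.
Together with (\ref{eq:onecut}), this gives $\Delta_n\le5\chi/(2\sqrt n)$.

For Remark~\ref{rem:moments}, use in (\ref{eq:md}) the inequality
$\E\lvert\sum_jX_j\rvert^q\le2\sum_j\E\lvert X_j\rvert^q$
of von Bahr and Esseen \cite{BE}.
It replaces $\chi/\sqrt m$ by $(2\mu_q)^{1/q}m^{1/q-1}$ throughout.

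\paragraph{Lower bound.}
Let $P$ be uniform on $\{-1,1\}$ and $L(a,z):=1+\rho az$, where $0<\rho<1$.
Then $\chi^2=2\rho^2/(1-\rho^2)$, which takes all positive values.
Put $\Sigma_k:=\zeta_1+\cdots+\zeta_k$ and $v^2:=(1+\rho)/(1-\rho)$.
The variables $\Sigma_n/(v\sqrt n)$ are asymptotically standard Gaussian
and bounded in $L^2$.
Let $\omega:=1/(v\sqrt n)$,
$\phi_k:=\E e^{\mathrm{i}\omega\Sigma_k}$,
and $\psi_k:=\E(\zeta_ke^{\mathrm{i}\omega\Sigma_k})$.
The Markov property gives
$\psi_{k+1}=\mathrm{i}\phi_k\sin\omega+\rho\psi_k\cos\omega$, with $\psi_0=0$.
So
\[
  \psi_n=\mathrm{i}\sin\omega\sum_{j=0}^{n-1}(\rho\cos\omega)^j\phi_{n-1-j}.
\]
For each fixed $j$ we have $\phi_{n-1-j}\to e^{-1/2}$. Therefore
\[
  \sqrt n\E\bigl(\zeta_n\sin(\omega\Sigma_n)\bigr)\to\frac{e^{-1/2}}{v(1-\rho)}.
\]
On the other hand,
\[
  \sqrt n\E\bigl(\zeta_I\sin(\omega\Sigma_n)\bigr)
  =
  \E\Bigl(\frac{\Sigma_n}{\sqrt n}\sin(\omega\Sigma_n)\Bigr)
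  \to ve^{-1/2}.
\]
The two limits differ by $e^{-1/2}\rho/\sqrt{1-\rho^2}=\chi/\sqrt{2e}$.
As $\Sigma_n$ is a function of $B_n$,
we conclude that $\liminf\sqrt n\,\Delta_n\ge\chi/\sqrt{8e}>\chi/5$.
\qed

\subsection*{Proof of Theorem~\ref{thm:gauss}}

In this proof $H$ is entropy, $\MI$ is mutual information,
$\gamma$ is the standard Gaussian distribution on $\R^K$,
and $C$ denotes absolute constants that may change from line to line.
The idea is that the later $p$-values learn which element of $B_k$ came last
only through $\zeta_{k+1}$,
and what they know about $\zeta_{k+1}$ is spread over many candidates.
The following lemma makes this precise.

\begin{lemma}\label{lem:gauss}
  Let $a_1,\ldots,a_l\in\R^K$ satisfy $\lvert a_j\rvert^2\le s\le1/2$ for all $j$
  and $l^{-1}\sum_j(a_j\cdot x)^2\le\lambda\lvert x\rvert^2$ for all $x$.
  Let $J$ have distribution $(w_j)$ on $[1,l]$, and put $\delta:=\log l-H(J)$.
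  Let $Y$ be $a_J$ plus an independent standard Gaussian vector.
  Let $M$ be obtained from $Y$ by a Markov kernel with values in a set of size $N$.
  Then
  \begin{align}
    \KL(\law(Y)\,\|\,\gamma)&\le4\lambda+2s\delta,\label{eq:mixture}\\
    \MI(J;M)&\le s\delta
    +C\lambda\Bigl(\MI(Y;M\mid J)+1+e^{-\frac1{2s}}\log(2N)\Bigr)
    +Ce^{-\frac1{2s}}.\label{eq:message}
  \end{align}
\end{lemma}

\begin{proof}
  If $0\le g_j\le b$, the Gibbs inequality
  $\sum_jw_jg_j/b\le\delta+\log(l^{-1}\sum_je^{g_j/b})$
  and the bound $e^x\le1+2x$ on $[0,1]$ give
  \begin{equation}\label{eq:gibbs}
    \sum_jw_jg_j\le b\delta+\frac2l\sum_jg_j.
  \end{equation}
  In particular, the matrix $Q:=\sum_jw_ja_ja_j'$
  has operator norm $\lVert Q\rVert\le2\lambda+s\delta$.
  Put $\bar a:=\sum_jw_ja_j$.
  Bounding $\KL$ by the $\chi^2$ divergence,
  and using $e^x-1\le x+x^2$ for $\lvert x\rvert\le1$, we get
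  \[
    \KL(\law(Y)\,\|\,\gamma)
    \le\sum_{i,j}w_iw_j(e^{a_i\cdot a_j}-1)
    \le\lvert\bar a\rvert^2+\operatorname{tr}Q^2
    \le(1+s)\lVert Q\rVert.
  \]
  This proves (\ref{eq:mixture}).

  Let the subscript $0$ refer to the experiment with the same kernel and $Y\sim\gamma$.
  Let $q_0$ be the distribution of $M$ in it,
  and $q_j$ the distribution of $M$ given $J=j$.
  Put $L_j(y):=\exp(a_j\cdot y-\lvert a_j\rvert^2/2)$,
  so that $dq_j/dq_0=\E_0(L_j\mid M)$.
  Since $\KL(q_j\|q_0)\le s/2$, inequality (\ref{eq:gibbs}) gives
  \begin{equation}\label{eq:variance}
    \MI(J;M)
    \le\sum_jw_j\KL(q_j\|q_0)
    \le s\delta+\frac2l\sum_j\var_0\E_0(L_j\mid M).
  \end{equation}
  Let $f_j:=\min(L_j,e^2)$.
  Under $\gamma$ tilted by $L_j^2$, the variable $\log L_j$ is Gaussian
  with mean $3\lvert a_j\rvert^2/2\le1$ and variance $\lvert a_j\rvert^2$.
  Hence
  \begin{equation}\label{eq:tail}
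    \E_0(L_j-f_j)^2\le\E_0\bigl(L_j^2\III_{L_j>e^2}\bigr)\le2e^{-1/(2s)}.
  \end{equation}
  The map $f:=(f_1,\ldots,f_l)$ satisfies
  $\lvert f(y)-f(y')\rvert^2\le e^4l\lambda\lvert y-y'\rvert^2$.
  Talagrand's inequality \cite{Talagrand} says that any distribution $\nu$
  can be coupled with $\gamma$ at mean squared distance at most $2\KL(\nu\|\gamma)$.
  So $\lvert\int f\,d\nu-\int f\,d\gamma\rvert^2\le2e^4l\lambda\KL(\nu\|\gamma)$.
  Take for $\nu$ the conditional distribution of $Y$ given $M$ in experiment $0$,
  and average over $M$:
  \begin{equation}\label{eq:transport}
    \frac1l\sum_j\var_0\E_0(f_j\mid M)\le2e^4\lambda\,\MI_0(Y;M).
  \end{equation}

  It remains to compare $\MI_0(Y;M)$ with $\MI(Y;M)$.
  Let $q^*$ be the average of the true distribution of $M$ and the uniform one,
  and put $g(y):=\KL(\law(M\mid Y=y)\,\|\,q^*)$.
  Then $0\le g\le\log(2N)$,
  $\MI_0(Y;M)\le\int g\,d\gamma$,
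  and $\E g(Y)\le\MI(Y;M)+\log2$.
  The density of $Y$ with respect to $\gamma$ is
  $\sum_jw_jL_j(y)\ge\exp(\bar a\cdot y-s/2)$.
  It is at least $e^{-2}$ outside the set $\{\bar a\cdot y<-1\}$,
  whose $\gamma$-measure is at most $e^{-1/(2s)}$.
  Therefore
  \[
    \MI_0(Y;M)\le e^2\bigl(\MI(Y;M)+\log2\bigr)+e^{-1/(2s)}\log(2N).
  \]
  Finally, $\MI(Y;M)=\MI(J;M)+\MI(Y;M\mid J)\le s/2+\MI(Y;M\mid J)$.
  Combining these bounds with (\ref{eq:variance})--(\ref{eq:transport})
  gives (\ref{eq:message}).
\end{proof}

If $K<\log n$, the theorem follows from (\ref{eq:full}),
because the $p$-values have distribution $U^n$ under $P^n$.
From now on $K\ge\log n$. We take $c_0\le1/2000$.

\paragraph{Reduction to ranks.}
The observations are almost surely distinct.
At step $k$, sort $B_k$ by decreasing score.
Break ties using an independent uniform permutation
of the lexicographically ordered elements.
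Let $r_k$ be the rank of $\zeta_k$, and $R:=(r_1,\ldots,r_n)$.
The variables $(r_k-1+\tau_k)/k$ have the same joint distribution as the $p_k$.
So the divergence to be bounded is
\[
  D:=\log n!-H(R).
\]
By convexity we may fix the tie-breaking permutations.
Then $r_k$ is a function of $(B_k,\zeta_k)$,
and together with $B_k$ it determines $\zeta_k$.
Write $\zeta^k:=(\zeta_1,\ldots,\zeta_k)$ and, for $k,m\ge0$,
\[
  t_k:=H(R\mid\zeta^k)-H(R\mid\zeta^{k+1}),
  \qquad
  T_m:=\sum_{k<m}t_k=H(R)-H(R\mid\zeta^m).
\]
The $t_k$ are nonnegative, vanish for $k\ge n$, and sum to $H(R)\le n\log n$.

\paragraph{One step.}
Fix $0\le m<n$.
For $k\ge m$ let $\FFF_k$ be the $\sigma$-algebra
generated by $\zeta^m$ and $B_{[m+1,k]}$, and put
\[
  \kappa_k:=\E\KL\bigl(\law(\zeta_{k+1}\mid\FFF_k)\,\|\,\gamma\bigr).
\]
By convexity, $\kappa_k\le\rho^2\E\lvert\zeta_k\rvert^2/2\le c$.
Now let $m<k\le n$ and $l:=k-m$.
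List $B_{[m+1,k]}$ lexicographically as $v_1,\ldots,v_l$,
and define $J_k$ by $\zeta_k=v_{J_k}$. Put
\[
  M_k:=(r_{k+1},\ldots,r_n),
  \qquad
  \delta_k:=\log l-H(J_k\mid\FFF_k),
  \qquad
  \lambda_k:=\rho^2\Bigl(1+\frac Kl\Bigr).
\]
The vector $M_k$ is a function of $B_k,\zeta_{k+1},\ldots,\zeta_n$.
By the Markov property, conditionally on $\FFF_k$
the triple $(J_k,\zeta_{k+1},M_k)$ has the structure of $(J,Y,M)$
in Lemma~\ref{lem:gauss}, with $a_j=\rho v_j$ and $N\le n!$.
Moreover, the conditional distribution of $(\zeta_{k+1},M_k)$ given $\zeta^k$
depends only on $(B_k,\zeta_k)$. Hence
\[
  \MI(\zeta_{k+1};M_k\mid\FFF_k,J_k)=\MI(\zeta_{k+1};R\mid\zeta^k)=t_k.
\]

We check the conditions on the $a_j$.
The matrix with rows $\zeta_{m+1},\ldots,\zeta_k$ has independent Gaussian columns
whose covariance matrix has norm at most $(1-\rho)^{-2}\le4$.
A standard Gaussian $l\times K$ matrix has norm exceeding $\sqrt l+\sqrt K+x$
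with probability at most $e^{-x^2/2}$ (\cite{DS}, Theorem~II.13).
Apply this with $x=4\sqrt K$ to our matrix and to each of its rows.
Outside an event of probability at most $(n+1)e^{-8K}\le n^{-6}$,
the conditions of Lemma~\ref{lem:gauss} hold
with $s=144c$ and $\lambda=144\lambda_k$.
This event belongs to $\FFF_k$,
as the norms do not depend on the order of the rows.

Our choice of $c_0$ ensures $s\le1/4$ and $1/(4s)\ge3\log n$.
So $e^{-1/(2s)}\le4sn^{-3}$, which gives
$e^{-1/(2s)}\log(2n!)\le1$ and $e^{-1/(2s)}\le C\lambda_k$.
On the exceptional event we bound the left-hand sides
of (\ref{eq:mixture}) and (\ref{eq:message}) by
$\sum_jw_j\lvert a_j\rvert^2/2=\rho^2\E(\lvert\zeta_k\rvert^2\mid\FFF_k)/2$.
By the Cauchy--Schwarz inequality,
this contributes at most $Ccn^{-3}\le C\lambda_k$ to their expectations.
Altogether,
\begin{equation}\label{eq:step}
  \kappa_k\le C\lambda_k+\delta_k/2,
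  \qquad
  \MI(J_k;M_k\mid\FFF_k)\le\delta_k+C\lambda_k(t_k+1).
\end{equation}

\paragraph{Summing over the steps.}
Let $\beta_k$ be the expected divergence of the conditional distribution
of $B_{[m+1,k]}$, given $\zeta^m$,
from the distribution of a bag of $k-m$ independent standard Gaussian vectors;
$\beta_m=0$.
The pairs $(B_{[m+1,k-1]},\zeta_k)$ and $(B_{[m+1,k]},J_k)$ determine each other,
and for independent standard Gaussian vectors $J_k$ is uniform given the bag.
Applying the chain rule to each of the two pairs yields
\[
  \beta_{k-1}+\kappa_{k-1}=\beta_k+\delta_k.
\]
Since $\beta_n\ge0$, it follows that
$\sum_{k=m+1}^n\delta_k\le\sum_{k=m}^{n-1}\kappa_k$.
By (\ref{eq:step}) and $\kappa_m\le c\le\lambda_{m+1}$, we get
$\sum_{k=m+1}^n\delta_k\le C\sum_{k=m+1}^n\lambda_k$.
Given $\FFF_k$, the variables $r_k$ and $J_k$ determine each other. Therefore
\begin{align*}
  H(R\mid\zeta^m)
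  &=\sum_{k=m+1}^nH(r_k\mid M_k,\zeta^m)
  \ge\sum_{k=m+1}^nH(J_k\mid M_k,\FFF_k)\\
  &=\log(n-m)!-\sum_{k=m+1}^n\bigl(\delta_k+\MI(J_k;M_k\mid\FFF_k)\bigr)\\
  &\ge\log n!-m\log n-C\sum_{k=m+1}^n\lambda_k(t_k+1).
\end{align*}
Now $\log n!-H(R\mid\zeta^m)=D+T_m$ and $\lambda_k=\rho^2+c/(k-m)$.
So there is an absolute constant $C_1$ such that,
with $\Lambda:=C_1(\rho^2n+c)\log n$,
\begin{equation}\label{eq:recursion}
  D+T_m\le\min(m,n)\log n+\Lambda+C_1c\sum_{k>m}\frac{t_k}{k-m}.
\end{equation}
We have proved this for $m<n$.
For $m\ge n$ it holds because $D+T_m=\log n!$.

\paragraph{Solving the inequalities.}
Put
\[
  X:=\sum_{k\ge0}\frac{t_k}{k+1}=\sum_{m\ge1}\frac{T_m}{m(m+1)}.
\]
We have $\sum_{m\ge1}\min(m,n)/(m(m+1))=\sum_{k=1}^n1/k\le2\log n$ and
\[
  \sum_{m=1}^{k-1}\frac1{m(m+1)(k-m)}
  =
  \frac1{k+1}\sum_{m=1}^{k-1}\left(\frac1{m(m+1)}+\frac1{m(k-m)}\right)
  \le\frac2{k+1}.
\]
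Drop $D\ge0$ from (\ref{eq:recursion}), divide by $m(m+1)$, and sum over $m\ge1$.
This gives
\[
  X\le2\log^2n+\Lambda+2C_1cX.
\]
If $c_0\le1/(4C_1)$, it follows that $X\le4\log^2n+2\Lambda$.
The case $m=0$ of (\ref{eq:recursion}) now yields
\[
  D\le\Lambda+2C_1cX\le C\bigl(\rho^2n\log n+c\log^2n\bigr),
\]
which is the assertion of the theorem.
\qed

\begin{thebibliography}{99}

\bibitem{BE}
B.~von Bahr and C.-G.~Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$.
\emph{Annals of Mathematical Statistics}, 36:299--303, 1965.

\bibitem{BCRT21}
R.~F.~Barber, E.~J.~Cand\`es, A.~Ramdas, and R.~J.~Tibshirani.
Predictive inference with the jackknife+.
\emph{Annals of Statistics}, 49:486--507, 2021.

\bibitem{BCRT23}
R.~F.~Barber, E.~J.~Cand\`es, A.~Ramdas, and R.~J.~Tibshirani.
Conformal prediction beyond exchangeability.
\emph{Annals of Statistics}, 51:816--845, 2023.

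\bibitem{BP}
R.~F.~Barber and A.~Pananjady.
Predictive inference for time series:
why is split conformal effective despite temporal dependence?
arXiv:2510.02471, 2025.

\bibitem{CWZ}
V.~Chernozhukov, K.~W\"uthrich, and Y.~Zhu.
Exact and robust conformal inference methods
for predictive machine learning with dependent data.
In \emph{Conference on Learning Theory}, 2018. arXiv:1802.06300.

\bibitem{DWP}
D.~Dai, K.~Wu, and D.~N.~Politis.
Distributional conformal prediction for Markov processes.
arXiv:2605.24848, 2026.

\bibitem{DS}
K.~R.~Davidson and S.~J.~Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, volume~1, pages 317--366.
North-Holland, 2001.

\bibitem{FMT}
V.~Feldman, A.~McMillan, and K.~Talwar.
Hiding among the clones: a simple and nearly optimal analysis
of privacy amplification by shuffling.
In \emph{Symposium on Foundations of Computer Science}, 2021.

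\bibitem{Georgii}
H.-O.~Georgii.
\emph{Canonical Gibbs Measures}.
Lecture Notes in Mathematics 760. Springer, 1979.

\bibitem{GibbsCandes}
I.~Gibbs and E.~J.~Cand\`es.
Adaptive conformal inference under distribution shift.
In \emph{Advances in Neural Information Processing Systems}, 2021.

\bibitem{HLPS}
U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz.
Communication complexity of estimating correlations.
In \emph{Symposium on Theory of Computing}, 2019.

\bibitem{Szabadvary}
J.~Hallberg Szabadv\'ary.
Conformal blindness: a note on $A$-cryptic change-points.
arXiv:2601.01147, 2026.

\bibitem{HS}
E.~Hewitt and L.~J.~Savage.
Symmetric measures on Cartesian products.
\emph{Transactions of the American Mathematical Society}, 80:470--501, 1955.

\bibitem{JBPX}
H.~Jiang, R.~F.~Barber, A.~Pananjady, and Y.~Xie.
Leave a window out: modifying the jackknife for predictive inference in time series.
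arXiv:2605.30292, 2026.

\bibitem{Oliveira}
R.~I.~Oliveira, P.~Orenstein, T.~Ramos, and J.~V.~Romano.
Split conformal prediction and non-exchangeable data.
\emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem{Rozanov}
Yu.~A.~Rozanov.
\emph{Stationary Random Processes}.
Holden-Day, 1967.

\bibitem{SahaRamdas}
A.~Saha and A.~Ramdas.
Testing exchangeability by pairwise betting.
In \emph{Artificial Intelligence and Statistics}, 2024.

\bibitem{Shamir}
O.~Shamir.
Fundamental limits of online and distributed algorithms
for statistical learning and estimation.
In \emph{Advances in Neural Information Processing Systems}, 2014.

\bibitem{Talagrand}
M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geometric and Functional Analysis}, 6:587--600, 1996.

\bibitem{Vovk21}
V.~Vovk.
Testing randomness online.
\emph{Statistical Science}, 36:595--611, 2021.

\bibitem{ALRW}
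V.~Vovk, A.~Gammerman, and G.~Shafer.
\emph{Algorithmic Learning in a Random World}.
Springer, 2005.

\bibitem{VNG}
V.~Vovk, I.~Nouretdinov, and A.~Gammerman.
On-line predictive linear regression.
\emph{Annals of Statistics}, 37:1566--1590, 2009. arXiv:math/0511522.

\bibitem{XuXie}
C.~Xu and Y.~Xie.
Conformal prediction for time series.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 45, 2023.

\bibitem{ZCW}
P.~S.~Zhai, M.~Cheng, and W.~B.~Wu.
Conformal coverage of time series: validity and inference.
arXiv:2609.33868, 2026.

\bibitem{ZhengProutiere}
F.~Zheng and A.~Proutiere.
Conformal predictions under Markovian data.
In \emph{International Conference on Machine Learning}, 2024.

\end{thebibliography}

\end{document}
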